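\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\silp}{silp}
\DeclareMathOperator{\spli}{spli}
\DeclareMathOperator{\sfli}{sfli}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\CC}{C}

\begin{document}

\title[Countably supported extensions]{Countably supported extensions
  and the Gedrich--Gruenberg problem}
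\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Gorenstein global dimension, flat dimension of injective
  modules, FP-injective module, singular compactness, totally acyclic
  complex}

\subjclass[2020]{16E10; 16E65; 18G20}

\begin{abstract}
  Let $R$ be a ring whose free left modules have finite injective
  dimension. We show that the injective right modules have finite flat
  dimension, provided that every Ext class from a finitely presented
  module to a free module is supported on a summand of countable
  rank. For commutative rings with this property, the invariants silp
  and spli of Gedrich and Gruenberg agree. No bound is imposed on the
  size of the ring or of its syzygy modules. The problem for arbitrary
  commutative rings is not settled here.
\end{abstract}

\maketitle

\section*{Introduction}

\noindent
A commutative noetherian ring of finite Krull dimension is Gorenstein
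if and only if its projective modules have finite injective
dimension, and if and only if its injective modules have finite flat
dimension. The second property forces every acyclic complex of flat
modules to be \textbf{F}-totally acyclic. Christensen, Estrada, and
Thompson \cite[Theorem B]{CETa} use \textbf{F}-total acyclicity to
recognize Gorenstein schemes among the semi-separated noetherian ones,
and in \cite{CETb} they study the flat dimension of injective modules
over arbitrary rings. Does the first property still imply the second
when the ring is not noetherian?

For a ring $R$, let $\silp R$ be the supremum of the injective
dimensions of the projective left modules. Let $\spli R$ and $\sfli R$
be the suprema of the projective and flat dimensions of the injective
left modules, and write $R^\circ$ for the opposite ring. Gedrich and
Gruenberg \cite{GG} proved that $\silp R$ and $\spli R$ agree if both
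are finite, and they asked whether they always agree. Chen and Ding
\cite{CD} have recently given a noncommutative counterexample; see
also Shaul \cite{Sh}. The question remains for commutative rings,
where it comes down to the one above.

The positive answers concern special classes of rings. Jensen
\cite[5.9]{Je} treated commutative noetherian rings, and Emmanouil
\cite{Em10} and Dalezios and Emmanouil \cite{DE} treated
$\aleph_0$-noetherian rings. Wang, Li, Hu, and Zhu \cite{WLHZ} deal
with generalized coherent rings, Dai and Zhang \cite{DZ} with
$\aleph_1$-coherent rings, and Zhang and Dai \cite{ZD} with group
rings. The hypothesis in this paper is a condition on cohomology
alone. We say that $R$ has \emph{countably supported extensions} if,
for every finitely presented left module $C$, every set $J$, and every
$i$, each class in $\Ext^i_R(C,R^{(J)})$ comes from
$\Ext^i_R(C,R^{(J_0)})$ for some countable subset $J_0$ of $J$. This is
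automatic except in the degrees $2\le i\le \silp R$. We prove (in
\ref{thm:sfli} and \ref{cor:equal}):

\begin{theorema}
  If $R$ has countably supported extensions, then
  $\sfli R^\circ\le\silp R$ holds. If, moreover, $R$ is commutative,
  then one has $\silp R=\spli R$.
\end{theorema}

For rings whose free modules have small FP-injective dimension the
hypothesis always holds, and one obtains (see \ref{cor:small} and
\ref{cor:coherent}):

\begin{theoremb}
  Let $R$ be a commutative ring and $m\ge0$ an integer with
  $\Ext^{>m}_R(C,F)=0$ for all finitely presented modules $C$ and all
  free modules $F$. If $m\le1$, or if $R$ is a domain and $m\le2$,
  then $\silp R=\spli R$ holds. If $m=0$ and $\silp R$ is finite, then
  $R$ is coherent.
\end{theoremb}

For a complex of countably generated free modules, vanishing of Ext
yields vanishing of Tor through a Mittag-Leffler condition, as in
\cite{Em10}. The difficulty is that a free resolution over a general
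ring need not have enough exact subcomplexes of countable rank. We
construct (in \ref{thm:main}) a countable complex that need not be
exact but has the right cohomology with coefficients in free
modules. The tool is a reflection theorem (\ref{thm:reflect}) for
cochain complexes of any cardinality, and finiteness of the injective
dimension is what starts the induction in its proof. That proof adapts
the deconstruction method of \v{S}\v{t}ov\'{\i}\v{c}ek and Trlifaj
\cite{ST} and \v{S}aroch and \v{S}\v{t}ov\'{\i}\v{c}ek \cite{SS}, which
builds on work of Eklof, Hill, and Shelah; see \cite{GT}.

Theorem A is a partial answer to the question of Gedrich and
Gruenberg. We have not been able to remove the support condition,
which is not necessary for the conclusion (see \ref{rmk:limit}), and
we do not claim that the theorem contains the results of
\cite{DZ,WLHZ,ZD}.

\section{Reflection in cellular cochain complexes}

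\noindent
Consider the category whose objects are sets and whose morphisms are
partially defined injective maps. A \emph{coefficient functor} is a
functor $V$ from this category to abelian groups such that
$V(\varnothing)=0$ and every element of $V(J)$ comes from $V(J_0)$ for
some countable subset $J_0\subseteq J$. An inclusion $J'\subseteq J$ has
a retraction, so we regard $V(J')$ as a subgroup of $V(J)$. The induced
projection $V(J)\to V(J')$ vanishes on $V(J\setminus J')$.

\begin{definition}
  A \emph{cellular complex} is a set $\Sigma$ of \emph{cells} with the
  following data. Each cell $\sigma$ has a degree $|\sigma|\ge0$, a
  coefficient functor $V_\sigma$, and a finite set of \emph{faces},
  which are cells of degree $|\sigma|-1$. For each face $\rho$ of
  $\sigma$ there is a natural transformation
  $\partial_{\sigma\rho}\colon V_\rho\to V_\sigma$, and
  \[
    \CC^j(\Sigma,J)=\prod_{|\sigma|=j}V_\sigma(J)
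    \qquad\text{with}\qquad
    (\partial t)_\sigma=\sum_\rho\partial_{\sigma\rho}(t_\rho)
  \]
  is required to be a cochain complex for every set $J$. Its
  cohomology is denoted $\HH^j(\Sigma,J)$. We write $\HH^j(\Sigma)=0$
  if this group vanishes for every $J$, and we call $\Sigma$
  \emph{$d$-acyclic} if $\HH^j(\Sigma)=0$ holds for all $j\ge d$.
\end{definition}

A subset of $\Sigma$ is \emph{closed} if it contains the faces of each
of its cells. For closed subsets $S\subseteq T$, the sets $S$, $T$, and
$T\setminus S$ are cellular complexes with the inherited data, and
there are exact sequences of complexes
\begin{equation}
  \label{eq:pair}
  0\longrightarrow \CC(T\setminus S,J)\longrightarrow \CC(T,J)
  \longrightarrow \CC(S,J)\longrightarrow 0\:.
\end{equation}
The first term depends only on the set $T\setminus S$.

A \emph{filtration} of $\Sigma$ is a continuous well-ordered chain
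$(S_\alpha)$ of closed subsets that starts with $\varnothing$ and has
union $\Sigma$; its \emph{steps} are the sets
$S_{\alpha+1}\setminus S_\alpha$. A \emph{$d$-filtration} is a
filtration whose steps are countable and $d$-acyclic. The first lemma
is a version of Eklof's lemma.

\begin{lemma}
  \label{lem:eklof}
  A cellular complex that has a filtration with $d$-acyclic steps is
  $d$-acyclic.
\end{lemma}

\begin{proof}
  Let $z$ be a cocycle of degree at least $d$. We construct cochains
  $t_\alpha$ on $S_\alpha$ that extend each other and satisfy
  $\partial t_\alpha=z|_{S_\alpha}$. At a limit ordinal, take the
  union. Given $t_\alpha$, let $t$ be its extension by zero to
  $S_{\alpha+1}$. The cocycle $z|_{S_{\alpha+1}}-\partial t$ vanishes
  on $S_\alpha$, so it equals $\partial t'$ for a cochain $t'$ on
  $S_{\alpha+1}\setminus S_\alpha$. Set $t_{\alpha+1}=t+t'$.
\end{proof}

The next argument is modeled on the treatment of regular cardinals in
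\cite{ST}. A \emph{club} is a closed unbounded set of ordinals.

\begin{lemma}
  \label{lem:regular}
  Let $\kappa$ be a regular uncountable cardinal and
  $(S_\alpha)_{\alpha<\kappa}$ a filtration of $\Sigma$ by sets of
  cardinality less than $\kappa$. If $\HH^j(\Sigma)=0$ and
  $\HH^j(S_\alpha)=0$ hold for all $\alpha$, then there is a club
  $E\subseteq\kappa$ with $\HH^j(S_\beta\setminus S_\alpha)=0$ for all
  $\alpha<\beta$ in $E$.
\end{lemma}

\begin{proof}
  Let $W$ be the set of ordinals $\alpha<\kappa$ for which there exist
  a set $J_\alpha$, a cocycle
  $u_\alpha\in \CC^{j-1}(S_\alpha,J_\alpha)$, and an ordinal
  $b(\alpha)>\alpha$ such that $u_\alpha$ does not extend to a cocycle
  on $S_{b(\alpha)}$. By \eqref{eq:pair}, every club disjoint from $W$
  has the asserted property. Assume, towards a contradiction, that $W$
  is stationary. After passing to the club of ordinals that are closed
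  under $b$, we may assume that $b(\alpha)=\alpha+1$ holds. Take the
  sets $J_\alpha$ to be disjoint, and for $\alpha\notin W$ put
  $J_\alpha=\varnothing$ and $u_\alpha=0$. Set
  $J_{<\beta}=\bigcup_{\alpha<\beta}J_\alpha$ and $J=J_{<\kappa}$.

  We construct cochains $t_\beta\in \CC^{j-1}(S_\beta,J_{<\beta})$ with
  $(\partial t_\beta)|_{S_\alpha}=\partial t_\alpha$ for
  $\alpha<\beta$. Start with $t_0=0$, and let $t_{\alpha+1}$ be the
  extension by zero of $t_\alpha+u_\alpha$. For a limit ordinal
  $\beta$, the cocycles $\partial t_\alpha$ with $\alpha<\beta$ glue to
  a cocycle in $\CC^j(S_\beta,J_{<\beta})$. It is a coboundary by
  assumption, and we write it as $\partial t_\beta$. In the same way
  one gets $t\in \CC^{j-1}(\Sigma,J)$ with
  $(\partial t)|_{S_\alpha}=\partial t_\alpha$ for all $\alpha<\kappa$.

  Each component of $t$ comes from a countable subset of $J$. As
  $\kappa$ is regular and uncountable, there is for every
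  $\gamma<\kappa$ an ordinal $g(\gamma)<\kappa$ with
  $t|_{S_\gamma}\in \CC^{j-1}(S_\gamma,J_{<g(\gamma)})$. Choose a limit
  ordinal $\alpha\in W$ that is closed under $g$. Both $t_\alpha$ and
  $t|_{S_\alpha}$ then lie in $\CC^{j-1}(S_\alpha,J_{<\alpha})$, so they
  are killed by the projection $J\to J_\alpha$. This projection thus
  takes the cocycle $t_{\alpha+1}-t|_{S_{\alpha+1}}$ to a cocycle on
  $S_{\alpha+1}$ that extends $u_\alpha$, which is a contradiction.
\end{proof}

For singular cardinals we use Shelah's singular compactness theorem in
the following form; see \cite[Theorem 7.29]{GT}. Let $\mathcal C$ be a
set of countably presented modules over a ring, and let $M$ be a
module whose least number of generators is a singular cardinal
$\kappa$. Assume that for every regular uncountable $\lambda<\kappa$
there is a family of $\mathcal C$-filtered submodules of $M$, each with
fewer than $\lambda$ generators, such that the family contains $0$, is
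closed under unions of well-ordered chains of length less than
$\lambda$, and has a member containing any given subset of $M$ of
cardinality less than $\lambda$. Then $M$ is $\mathcal C$-filtered.

Let $c$ be a map that assigns a countable subset of $\Sigma$ to each
nonempty finite subset. A closed set $S$ is called \emph{$c$-closed} if
it contains $c(y)$ for every nonempty finite $y\subseteq S$.
Intersections and directed unions of $c$-closed sets are
$c$-closed. The smallest $c$-closed set $\cl(Z)$ that contains a given
set $Z$ has cardinality at most $|Z|+\aleph_0$, and it is the union of
the sets $\cl(y)$ with $y\subseteq Z$ finite.

\begin{lemma}
  \label{lem:singular}
  Assume that $\kappa=|\Sigma|$ is singular. If every $c$-closed subset
  of cardinality less than $\kappa$ has a $d$-filtration, then so has
  $\Sigma$.
\end{lemma}

\begin{proof}
  The face relation generates a partial order on $\Sigma$ in which
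  every cell has finitely many predecessors. Let $k$ be a field and $A$
  the $k$-algebra obtained by adjoining a unit to the span of the
  matrix units $e_{\rho\sigma}$ with $\rho\le\sigma$. It acts on the
  vector space $k\Sigma$ with basis $\Sigma$, and the submodules are
  the spaces $kS$ with $S$ closed. In particular, the least number of
  generators of $k\Sigma$ is $\kappa$.

  The isomorphism class of a subquotient $kT/kS$ determines
  $T\setminus S$: it is the set of cells $\sigma$ such that
  $e_{\sigma\sigma}$ acts nontrivially. The projective modules
  $Ae_{\sigma\sigma}$ have finite dimension over $k$, so $kT/kS$ is
  countably presented if $T\setminus S$ is countable. Let $\mathcal C$
  consist of the subquotients with $T\setminus S$ countable and
  $d$-acyclic. The $\mathcal C$-filtrations of $kS$ then correspond to
  the $d$-filtrations of $S$. Now apply singular compactness to the
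  families of submodules $kS$ with $S$ a $c$-closed set of cardinality
  less than $\lambda$.
\end{proof}

\begin{definition}
  A cellular complex is \emph{bounded by $(c,d)$} if every $c$-closed
  subset is $d$-acyclic. It is \emph{bounded} if this holds for some
  pair $(c,d)$.
\end{definition}

\begin{lemma}
  \label{lem:bounded}
  Let $\Sigma$ be a cellular complex.
  \begin{enumerate}
  \item[\rm(a)] If $\Sigma$ is bounded by $(c,d)$, and $S\subseteq T$
    are $c$-closed, then $T\setminus S$ is bounded.
  \item[\rm(b)] If $\Sigma$ has a $d$-filtration, then any given map
    $c$ can be enlarged in such a way that $S$ and $\Sigma\setminus S$
    are $d$-acyclic for every $c$-closed set $S$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (a) For nonempty finite $y\subseteq T\setminus S$ set
  $c'(y)=\cl(y)\setminus S$. Let $D$ be a $c'$-closed subset of
  $T\setminus S$ and set $U=\cl(D)$. One has $D=U\setminus(U\cap S)$,
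  and both $U$ and $U\cap S$ are $c$-closed. By \eqref{eq:pair} the
  complex $D$ is $(d+1)$-acyclic.

  (b) Let $(S_\alpha)$ be a $d$-filtration, and add to $c(y)$ the
  finitely many steps that meet $y$. A $c$-closed set $S$ is now a union
  of steps. The chains $(S_\alpha\cap S)$ and $(S_\alpha\setminus S)$
  are, therefore, $d$-filtrations of $S$ and $\Sigma\setminus S$, and
  Lemma \ref{lem:eklof} applies.
\end{proof}

\begin{theorem}
  \label{thm:reflect}
  Let $\Sigma$ be a cellular complex that is bounded by $(c,d)$. If
  $\Sigma$ is $i$-acyclic, then it has an $i$-filtration, and every
  countable subset of $\Sigma$ is contained in a countable $c$-closed
  subset that is $i$-acyclic.
\end{theorem}

\begin{proof}
  The second assertion follows from the first by Lemma
  \ref{lem:bounded}(b). We prove the first by induction on
  $\kappa=|\Sigma|$, simultaneously for all $c$, $d$, and $i$. It is
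  trivial for countable $\Sigma$, and we may assume that $d\ge i$ holds.

  Let $\kappa$ be regular and uncountable. Choose a filtration
  $(S_\alpha)_{\alpha<\kappa}$ by $c$-closed sets of cardinality less
  than $\kappa$. Suppose that all the $S_\alpha$ are $e$-acyclic for
  some $e\ge i$; this is the case for $e=d$. Apply Lemma
  \ref{lem:regular} for every $j\ge e$, intersect the resulting
  countably many clubs, and adjoin $0$. After passage to this
  subchain, all steps are $e$-acyclic. By Lemma \ref{lem:eklof} so are
  the complexes $\Sigma\setminus S_\alpha$. If $e>i$, then the exact
  sequence
  \begin{equation}
    \label{eq:down}
    \HH^{e-1}(\Sigma,J)\longrightarrow \HH^{e-1}(S_\alpha,J)
    \longrightarrow \HH^{e}(\Sigma\setminus S_\alpha,J)
  \end{equation}
  shows that every $S_\alpha$ is $(e-1)$-acyclic. Thus, after finitely
  many repetitions, one has a filtration by $c$-closed sets whose steps
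  are $i$-acyclic. These steps have cardinality less than $\kappa$, and
  they are bounded by Lemma \ref{lem:bounded}(a). By induction each of
  them has an $i$-filtration, and these refine the given chain to an
  $i$-filtration of $\Sigma$.

  Let $\kappa$ be singular. The $c$-closed subsets of smaller
  cardinality are bounded and $d$-acyclic, so by induction they have
  $d$-filtrations. By Lemma \ref{lem:singular} also $\Sigma$ has a
  $d$-filtration. If $d>i$, then enlarge $c$ as in Lemma
  \ref{lem:bounded}(b). The sequence \eqref{eq:down}, with $e=d$ and
  any $c$-closed set in place of $S_\alpha$, shows that $\Sigma$ is
  bounded by $(c,d-1)$. Repeat the argument until $d=i$.
\end{proof}

\section{Countably supported extensions}

\noindent
From here on $R$ is an associative unital ring, and modules are left
modules unless otherwise specified. We write
$(-)^+=\Hom_{\mathbb Z}(-,\mathbb Q/\mathbb Z)$. Throughout this
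section $N$ is a fixed module, and the goal is to bound the flat
dimension of the right module $N^+$.

\begin{definition}
  A module $M$ has \emph{countable support in $N$} if the canonical map
  \[
    \varinjlim_{J_0}\Ext^i_R(M,N^{(J_0)})\longrightarrow
    \Ext^i_R(M,N^{(J)})\:,
  \]
  where $J_0$ ranges over the countable subsets of $J$, is surjective
  for every set $J$ and every $i\ge0$.
\end{definition}

\begin{remark}
  \label{rmk:twothree}
  The map in the definition is always injective, as $N^{(J_0)}$ is a
  direct summand of $N^{(J)}$. By the Five Lemma, if two modules in a
  short exact sequence have countable support in $N$, then so has the
  third. Countably generated free modules have countable support in $N$.
\end{remark}

\begin{proposition}
  \label{prp:approx}
  Assume that there is an integer $n$ such that every module $N^{(J)}$
  has injective dimension at most $n$, and that every finitely
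  presented module has countable support in $N$. Let $M$ be a module
  with countable support in $N$, and let $\tau\in\Tor^R_r(N^+,M)$ for
  some $r\ge0$. There exist a countably generated module $M'$ and a
  homomorphism $f\colon M'\to M$ such that $\tau$ is in the image of
  $\Tor^R_r(N^+,f)$, and $\Ext^i_R(f,N^{(J)})$ is bijective for all
  $i\ge0$ and all sets $J$.
\end{proposition}

\begin{proof}
  For a right module $Y$, let $\Phi(Y)$ be the free right module on the
  set $Y$ modulo the basis element indexed by $0$. The composite
  $X\to X^{++}\to\Phi(X^+)^+$ is a functorial embedding of a module $X$
  into an injective module, and the latter is zero for $X=0$. Iteration
  yields injective resolutions $I(J)$ of $N^{(J)}$ that are functorial
  in partially defined injections and satisfy $I(\varnothing)=0$. For a
  module $X$ set
  \[
    V_X^q(J)=\bigcup_{J_0}\Hom_R(X,I^q(J_0))\subseteq\Hom_R(X,I^q(J))\:,
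  \]
  with $J_0$ ranging over the countable subsets of $J$. Each $V^q_X$ is
  a coefficient functor, natural in $X$. If $X$ has countable support
  in $N$, then the inclusion of complexes $V_X(J)\to\Hom_R(X,I(J))$ is
  a quasi-isomorphism.

  Write $M=\varinjlim_{a\in D}M_a$ with $D$ a directed partially
  ordered set and each $M_a$ finitely presented. Fix $a_0\in D$ such
  that $\tau$ comes from $\Tor_r^R(N^+,M_{a_0})$. For a finite chain
  $s=\{a_1<\dots<a_p\}$ in $D$ set $M_s=M_{a_1}$, and set
  $M_\varnothing=M$. For a nonempty directed subset $D'\subseteq D$ let
  $X(D')$ be the chain complex with
  \[
    X_p(D')=\bigoplus_{s\subseteq D',\ |s|=p}M_s
  \]
  whose differential is the alternating sum of the maps given by
  omitting an element of $s$. Its part in positive degrees is a shift
  of the standard resolution of $M(D')=\varinjlim_{a\in D'}M_a$, so
  $X(D')$ is quasi-isomorphic to the mapping cone of $M(D')\to M$.

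  Let $\Sigma(D')$ be the set of pairs $(s,q)$, where $s$ is a finite
  chain in $D'$ and $q\ge0$. Give $(s,q)$ the degree $|s|+q$, the
  coefficient functor $V^q_{M_s}$, and the faces $(s\setminus\{a\},q)$
  for $a\in s$ together with $(s,q-1)$ if $q>0$. With the differential
  induced from the total Hom complex this is a cellular complex, and
  one has
  \[
    \CC(\Sigma(D'),J)\subseteq\Hom_R(X(D'),I(J))\:.
  \]
  Both sides are totalizations of first quadrant double complexes, and
  every $M_s$ has countable support in $N$. Since products of abelian
  groups are exact, the inclusion is a quasi-isomorphism. Thus
  \begin{equation}
    \label{eq:cone}
    \CC(\Sigma(D'),J)\simeq
    \RHom_R\bigl(\operatorname{Cone}(M(D')\to M),\,N^{(J)}\bigr)\:.
  \end{equation}
  The cone has homology in degrees $0$ and $1$ only, so $\Sigma(D')$ is
  $(n+2)$-acyclic. For $D'=D$ the cone is acyclic, so
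  $\Sigma=\Sigma(D)$ is $0$-acyclic.

  For a nonempty finite set $y$ of cells, let $A_y$ consist of $a_0$,
  the elements of $D$ that occur in $y$, and a chosen upper bound for
  all these elements. Set $c(y)=\Sigma(A_y)$. A nonempty $c$-closed set
  is equal to $\Sigma(D')$, where $D'$ is the set of elements that
  occur in it; this set is directed and contains $a_0$. Hence $\Sigma$
  is bounded by $(c,n+2)$. Theorem \ref{thm:reflect} now yields a
  countable directed subset $D'$ with $a_0\in D'$ such that
  $\Sigma(D')$ is $0$-acyclic. By \eqref{eq:cone}, the map
  $M'=M(D')\to M$ has the asserted properties.
\end{proof}

The next lemma is the Mittag-Leffler argument that underlies
\cite{Em10}, stated for complexes that need not be exact.

\begin{lemma}
  \label{lem:countable}
  Let $P$ be a chain complex of countably generated free modules with
  $P_j=0$ for $j<0$. If $\Hom_R(P,N^{(\mathbb N)})$ has no cohomology in
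  degrees $i$ and $i+1$, then one has $\HH_i(N^+\otimes_RP)=0$.
\end{lemma}

\begin{proof}
  Fix bases of the modules $P_j$. The complex $P$ is the union of an
  increasing sequence of subcomplexes $P(r)$, each spanned by finitely
  many basis elements. Set $A_r=\HH^i(\Hom_R(P(r),N))$. The Milnor exact
  sequences for the tower $\Hom_R(P(r),N^{(\mathbb N)})$ give
  \[
    \varprojlim A_r^{(\mathbb N)}=0\qquad\text{and}\qquad
    {\varprojlim}^1A_r^{(\mathbb N)}=0\:.
  \]
  By a theorem of Emmanouil \cite{Em96}, the second equality implies
  that the tower $(A_r)$ satisfies the Mittag-Leffler condition. Its
  stable images form a tower of surjections with zero limit, so they
  are zero. That is, for every $r$ there is an $r'\ge r$ such that
  $A_{r'}\to A_r$ is zero. The natural isomorphisms
  $N^+\otimes_RP(r)\cong\Hom_R(P(r),N)^+$ now yield
  $\HH_i(N^+\otimes_RP)\cong\varinjlim A_r^+=0$.
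\end{proof}

\begin{theorem}
  \label{thm:main}
  Assume that the modules $N^{(J)}$ have bounded injective dimension and
  that every finitely presented module has countable support in
  $N$. If $m\ge0$ is an integer with
  $\Ext^{>m}_R(C,N^{(\mathbb N)})=0$ for all finitely presented modules
  $C$, then $N^+$ has flat dimension at most $m$.
\end{theorem}

\begin{proof}
  Let $C$ be finitely presented, let $i>m$, and let
  $\tau\in\Tor^R_i(N^+,C)$. As Tor commutes with direct limits, it
  suffices to show that $\tau$ is zero.

  Set $M_0=C$ and $\tau_0=\tau$. Suppose that one has a module $M_j$
  with countable support in $N$ and, if $j\le i$, a class
  $\tau_j\in\Tor^R_{i-j}(N^+,M_j)$. Proposition \ref{prp:approx} yields
  a map $f_j\colon M_j'\to M_j$, with $M_j'$ countably generated, that
  induces isomorphisms on all the groups $\Ext^*_R(-,N^{(J)})$. For
  $j\le i$ we choose it such that $\tau_j$ lifts to a class
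  $\tau_j'\in\Tor^R_{i-j}(N^+,M_j')$. Take an exact sequence
  \begin{equation}
    \label{eq:syz}
    0\longrightarrow M_{j+1}\longrightarrow P_j\longrightarrow M_j'
    \longrightarrow0
  \end{equation}
  with $P_j$ countably generated and free. The module $M_j'$ has
  countable support in $N$, because $M_j$ has, and by Remark
  \ref{rmk:twothree} so has $M_{j+1}$. For $j<i$ let $\tau_{j+1}$ be the
  image of $\tau_j'$ under the connecting map. This completes the
  recursion. The composites
  \[
    P_{j+1}\longrightarrow M_{j+1}'\longrightarrow M_{j+1}
    \longrightarrow P_j
  \]
  make $P=(P_j)_{j\ge0}$ a complex.

  Set $B=N^{(\mathbb N)}$ and let $j\ge1$. As $\Hom_R(f_{j+1},B)$ is
  injective, a map $P_j\to B$ is a cocycle in $\Hom_R(P,B)$ if and only
  if it vanishes on $M_{j+1}$. The group of cocycles is thus
  $\Hom_R(M_j',B)\cong\Hom_R(M_j,B)$, and the coboundaries correspond to
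  the maps $M_j\to B$ that extend to $P_{j-1}$. Using the maps $f_j$
  and the sequences \eqref{eq:syz} in turn, one gets
  \[
    \HH^j(\Hom_R(P,B))\cong\Ext^1_R(M_{j-1}',B)\cong\Ext^1_R(M_{j-1},B)
    \cong\cdots\cong\Ext^j_R(C,B)\:.
  \]
  These groups vanish for $j>m$, so Lemma \ref{lem:countable} yields
  $\HH_i(N^+\otimes_RP)=0$.

  Lift $\tau_i'\in N^+\otimes_RM_i'$ to an element $z$ of
  $N^+\otimes_RP_i$. Since $\tau_i$ is in the image of a connecting
  map, it goes to zero in $N^+\otimes_RP_{i-1}$. Thus $z$ is a cycle and
  hence a boundary. The map $P_{i+1}\to P_i\to M_i'$ is zero, so one
  has $\tau_i'=0$ and, therefore, $\tau_i=0$. For $j<i$ the connecting
  map
  \[
    \Tor^R_{i-j}(N^+,M_j')\longrightarrow\Tor^R_{i-j-1}(N^+,M_{j+1})
  \]
  is injective, so $\tau_{j+1}=0$ implies $\tau_j'=0$ and $\tau_j=0$. It
  follows that $\tau=\tau_0$ is zero.
\end{proof}

\section{The invariants of Gedrich and Gruenberg}

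\noindent
We now take $N$ to be free and prove Theorems A and B. In the
terminology of the previous section, $R$ has countably supported
extensions if every finitely presented module has countable support in
$R$.

\begin{theorem}
  \label{thm:sfli}
  Assume that $R$ has countably supported extensions and that $\silp R$
  is finite. If $m\ge0$ satisfies $\Ext_R^{>m}(C,F)=0$ for all finitely
  presented modules $C$ and all free modules $F$, then one has
  $\sfli R^\circ\le m$. In particular, $\sfli R^\circ\le\silp R$ holds.
\end{theorem}

\begin{proof}
  An injective right module is a direct summand of $N^+$ for some free
  module $N=R^{(K)}$. A countable subset of $K\times J$ is contained in
  $K\times J_0$ for a countable set $J_0\subseteq J$, so every finitely
  presented module has countable support in $N$. Now apply Theorem
  \ref{thm:main}.
\end{proof}

\begin{corollary}
  \label{cor:equal}
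  Assume that $R$ and $R^\circ$ have countably supported extensions.
  \begin{enumerate}
  \item[\rm(a)] If $\silp R$ and $\silp R^\circ$ are finite, then
    $\silp R=\spli R$ holds, and this number is the Gorenstein global
    dimension of $R$.
  \item[\rm(b)] If $R$ is commutative, then $\silp R=\spli R$ holds.
  \end{enumerate}
\end{corollary}

\begin{proof}
  (a) Set $n=\silp R$. By a result of Emmanouil and Talelli
  \cite[Proposition 2.1]{ET}, every flat module has injective dimension
  at most $n$. If $G$ is flat, then so is its $(n+1)$st syzygy $K$, and
  $\Ext_R^{n+1}(G,K)=0$ shows that $G$ has projective dimension at most
  $n$. Theorem \ref{thm:sfli}, applied to $R^\circ$, shows that
  $\sfli R$ is finite. Hence $\spli R$ is finite, and it equals
  $\silp R$ by \cite[Proposition 1.6]{GG}. When the two invariants are
  finite, their common value is the Gorenstein global dimension; see
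  \cite[Theorem 4.1]{Em12}.

  (b) The inequality $\silp R\le\spli R$ holds for every commutative
  ring; see \cite{DE} or \cite[Theorem 1.2]{WLHZ}. One may thus assume
  that $\silp R$ is finite, and part (a) applies.
\end{proof}

\begin{proposition}
  \label{prp:low}
  Let $C$ be a finitely presented module. Every class in
  $\Ext^i_R(C,R^{(J)})$ comes from a finite subset of $J$ if $i\le1$,
  and also if $i=2$ and $R$ is a commutative domain.
\end{proposition}

\begin{proof}
  Choose an exact sequence $0\to L\to G_1\to G_0\to C\to0$ with $G_0$
  and $G_1$ finitely generated and free. For $i=0,1,2$ the group
  $\Ext^i_R(C,R^{(J)})$ is naturally a quotient of $\Hom_R(K,R^{(J)})$
  with $K$ equal to $C$, $G_1/L$, and $L$, respectively. The first two
  modules are finitely generated, so every map from them to $R^{(J)}$
  has only finitely many nonzero coordinates. If $R$ is a commutative
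  domain, then $L$ has finite rank, so it has a finitely generated
  submodule $L'$ with $L/L'$ torsion. A map $L\to R$ that vanishes on
  $L'$ is zero, and the same conclusion follows for $L$.
\end{proof}

\begin{corollary}
  \label{cor:small}
  Let $R$ be commutative with $\Ext_R^{>m}(C,F)=0$ for all finitely
  presented modules $C$ and all free modules $F$. If $m\le1$, or if $R$
  is a domain and $m\le2$, then one has $\silp R=\spli R$.
\end{corollary}

\begin{proof}
  By Proposition \ref{prp:low} the ring has countably supported
  extensions, so Corollary \ref{cor:equal}(b) applies.
\end{proof}

A module $F$ is called \emph{strongly FP-injective} if
$\Ext^{>0}_R(C,F)=0$ holds for every finitely presented module $C$.

\begin{corollary}
  \label{cor:coherent}
  Assume that all free left and right $R$-modules are strongly
  FP-injective. If $\silp R$ and $\silp R^\circ$ are finite, then all
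  injective left and right modules are flat, and $R$ is left and right
  coherent.
\end{corollary}

\begin{proof}
  The first assertion follows from Proposition \ref{prp:low} and
  Theorem \ref{thm:sfli} with $m=0$, applied on both sides. By a theorem
  of Colby \cite{Co}, a ring over which all injective left and right
  modules are flat is left and right coherent.
\end{proof}

For schemes one obtains a non-noetherian version of one implication in
\cite[Theorem B]{CETa}.

\begin{corollary}
  Let $X$ be a semi-separated quasi-compact scheme that is covered by
  spectra of rings $R$ with countably supported extensions and finite
  $\silp R$. Every acyclic complex of flat quasi-coherent sheaves on $X$
  is \textnormal{\textbf{F}}-totally acyclic.
\end{corollary}

\begin{proof}
  Let $R$ be one of the given rings. By Theorem \ref{thm:sfli} an
  injective $R$-module $E$ has finite flat dimension, and induction on
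  this dimension shows that $E\otimes_RF$ is acyclic for every acyclic
  complex $F$ of flat modules. On a semi-separated quasi-compact
  scheme, \textbf{F}-total acyclicity can be checked on an open affine
  covering; see \cite[Corollary 2.8 and Proposition 2.10]{CEI}.
\end{proof}

We end with an example which shows that the support condition does not
follow from finiteness of $\silp R$.

\begin{remark}
  \label{rmk:limit}
  Let $k$ be a field and $J$ an uncountable set. Let $R$ be the
  $k$-algebra with a basis that consists of orthogonal idempotents
  $e_0,e_1,e_2$ with sum $1$, an element $x=e_1xe_0$, and elements
  $y_j=e_2y_je_1$ for $j\in J$, subject to $y_jx=0$. This ring has global
  dimension $2$ on both sides. The finitely presented module
  $C=Re_0/Rx$ has the projective resolution
  \[
    0\longrightarrow(Re_2)^{(J)}\longrightarrow Re_1\longrightarrow Re_0
    \longrightarrow C\longrightarrow0\:.
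  \]
  The inclusion $(Re_2)^{(J)}\to R^{(J)}$ represents a class in
  $\Ext^2_R(C,R^{(J)})$. As every coboundary has only finitely many
  nonzero coordinates, this class does not come from a countable subset
  of $J$.

  On the other hand, by Corollary \ref{cor:equal}(b) and Proposition
  \ref{prp:low}, a commutative ring with $\silp R\ne\spli R$, if one
  exists, must have a class of uncountable support in some degree $i$
  with $2\le i\le\silp R$.
\end{remark}

\end{document}
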